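\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,float}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cx}{\mathbb{C}^\times}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\FP}{\mathrm{FPdim}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\sVec}{\mathrm{sVec}}
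\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dq}{/\!\!/}

\title{Nondegenerate extensions of generalized near-group\\ braided fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine which braided generalized near-group fusion categories possess a minimal nondegenerate extension, with no assumption on their dimensions or symmetric centers. This extends Schopieray's classification for near-group categories. The main tool is a criterion for all braided fusion categories whose symmetric center is pointed and contains the adjoint subcategory: a minimal extension exists exactly when two explicit identities hold in an associated finite group. The criterion also settles the case of extraspecial $p$-groups for odd $p$. Exactly six braided fusion categories have the fusion rules of a given such group, and a nonsymmetric one has a minimal modular extension if and only if it comes from the group of order $p^3$ and exponent $p$.
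\end{abstract}

\section{Introduction}

Let $\C$ be a braided fusion category with symmetric center $\C'$. A nondegenerate braided fusion category containing $\C$ has Frobenius-Perron dimension at least $\FP(\C)\FP(\C')$, and M.\ M\"uger conjectured that this bound is always attained \cite[Conjecture 5.2]{Mu}. V.\ Drinfeld found counterexamples, and there is now a general obstruction theory. When $\C'=\Rep(K)$ is Tannakian the obstruction is a class in $\HH^4(K,\Cx)$ \cite{ENO2,GVR}, and every class occurs \cite{JOY}. When $\C'=\sVec$ there is no obstruction, by a theorem of T.\ Johnson-Freyd and D.\ Reutter \cite{JR}. Obstructions for larger super-Tannakian centers are described in \cite{GVR,JR}. What remains is to decide when these obstructions vanish. The closest earlier work is that of A.\ Schopieray \cite{Sch}, who solved the problem for \emph{near-group} categories, those with exactly one noninvertible simple object.

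In Theorem \ref{main} we solve it for \emph{generalized near-group} categories \cite{Th}, those in which the invertible objects permute the noninvertible simple objects transitively. The structure of these categories has been studied in \cite{Th,DS,DNS,Irr}, but to our knowledge the existence of their minimal extensions had not been determined. The answer is summarized in Figure \ref{fig}. It involves a divisibility condition in the group of invertible objects which is nearly invisible for near-group categories. In particular, among nonsymmetric categories with pointed Tannakian adjoint subcategory, both outcomes occur with noninvertible simple objects of any dimension $2^r$ (Example \ref{family}). For near-group categories of this kind, an extension can exist only when $r=1$.

\begin{figure}[H]
\centering
\begin{tabular}{|ccc|c|}
\hline
$\C_\ad$ & $\C'$ & $\dim(X)$ & minimal extension exists\\\hline\hline
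not pointed & any & & always\\
not Tannakian & any & & always\\
any & not pointed & & always\\
pointed, Tannakian & pointed & $1$ or $2$ & see Theorem \ref{main}(c)\\
pointed, Tannakian & pointed & $>2$ & never\\\hline
\end{tabular}
\caption{Braided generalized near-group categories $\C$. Here $X$ is a simple object which centralizes all invertible objects and does not lie in $\C'$.}
\label{fig}
\end{figure}

The proof rests on Theorem \ref{criterion}, which decides the existence of a minimal extension whenever $\C_\ad\subset\C'\subset\C_\pt$. For Tannakian $\C'$ we evaluate the obstruction on generators of the fourth homology of an abelian group. The super-Tannakian case is reduced to this one by Proposition \ref{sign}: for any braided fusion category with pointed symmetric center, the existence of a minimal extension is unaffected by inserting Koszul signs into the braiding.

Theorem \ref{criterion} also applies to the fusion rules of extraspecial $p$-groups with $p$ odd. For these, \cite[Section 6]{Sch} gives a necessary condition for a minimal extension to exist, and leaves open both the classification of the braided categories and the existence question. Corollary \ref{extra} answers both, and confirms the expectation in \cite{Sch} that they give infinitely many counterexamples.

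The paper has five further sections. Section \ref{pre} collects background and operations which preserve the existence of minimal extensions. Section \ref{twists} proves the criterion for Tannakian centers. Section \ref{gty} removes that restriction and treats generalized Tambara-Yamagami categories. Section \ref{gng} completes the main classification, and Section \ref{pgroups} concerns extraspecial $p$-groups and their relatives.

\section{Preliminaries}\label{pre}

\subsection{Braided fusion categories}\label{basics}

We work over $\mathbb{C}$ and refer to \cite{EGNO,DGNO} for the facts in this subsection. We write $\OO(\C)$ for the set of isomorphism classes of simple objects, $\C_\pt$ and $\C_\ad$ for the maximal pointed and adjoint subcategories, and $\A\vee\B$ for the fusion subcategory generated by $\A$ and $\B$. The centralizer of $\C$ in a braided fusion category $\D\supset\C$ is $C_\D(\C)$, and $\C':=C_\C(\C)$. By \cite[Theorem 8.21.5]{EGNO},
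\begin{equation}\label{dim}
\FP(\C)\FP(C_\D(\C))=\FP(\D)\FP(\C\cap\D').
\end{equation}
If $\D$ is nondegenerate then $C_\D(C_\D(\C))=\C$.

If $g$ is invertible and $X$ is simple, their double braiding is a scalar $b(g,X)$. Since $b(g,-)$ is a tensor automorphism of the identity functor, $\C_\pt$ centralizes $\C_\ad$. Weakly integral categories always carry their positive spherical structure, with twist $\theta$. Then $b(g,X)=\theta_{g\otimes X}\theta_g^{-1}\theta_X^{-1}$, so
\begin{equation}\label{fix}
g\otimes X\cong X\quad\Longrightarrow\quad b(g,X)=\theta_g^{-1}.
\end{equation}
A \emph{fermion} is an invertible object of order $2$ with self-braiding $-1$. We write $\I$ for a braided Ising category. It is nondegenerate, and its simple objects are $\one$, a fermion $f$, and $\sigma$ of dimension $\sqrt2$.

Suppose a grading of $\C$ has pointed trivial component. Then the invertible objects of that component permute the simple objects of each component transitively, and $X\otimes X^*$ is the sum of the invertible objects fixing $X$, for every simple $X$.

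Pointed braided fusion categories have the form $\C(M,q)$, for a quadratic form $q:M\to\Cx$ on a finite abelian group. Here $b(x,y)=q(x+y)q(x)^{-1}q(y)^{-1}$, and we denote the radical of $b$ by $R$. The restriction $q|_R$ is a character with values $\pm1$. It is trivial on $R\cap2M$ because $q(2x)=b(2x,x)$. Hence
\begin{equation}\label{chi}
q|_R\text{ extends to a character }M\to\{\pm1\}.
\end{equation}

For a Tannakian subcategory $\T=\Rep(K)\subset\C$, let $\C\dq\T$ be the de-equivariantization of $C_\C(\T)$ by $\T$. This is a braided fusion category with a $K$-action whose equivariantization is $C_\C(\T)$. It is nondegenerate if $\C$ is, and its symmetric center is $\C'\dq\T$ if $\T\subset\C'$. The simple summands of the image of a simple $X\in C_\C(\T)$ form one $K$-orbit. Suppose $\T$ is generated by an invertible object of order $k$ which fixes $X$. Then the endomorphism algebra of the image of $X$ is a twisted group algebra of $\ZZ/k$, so this image is a sum of $k$ nonisomorphic simple objects.

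\subsection{Minimal extensions}

\begin{definition}
A \emph{minimal nondegenerate extension} of $\C$ is a braided embedding of $\C$ in a nondegenerate braided fusion category $\D$ with $C_\D(\C)=\C'$, or equivalently with $\FP(\D)=\FP(\C)\FP(\C')$. We call $\C$ \emph{extendable} if it has one.
\end{definition}

If $\C$ is weakly integral then so is $\D$, and $\D$ is a minimal modular extension for the positive spherical structures. Parts (c) and (d) of the next lemma are forms of the Witt invariance of extendability \cite[Section 3]{OY}, and the proofs use the gluing construction of \cite{LKW}.

\begin{lemma}\label{ops}
\begin{itemize}
\item[\textnormal{(a)}] Symmetric fusion categories and Deligne products of extendable categories are extendable.
\item[\textnormal{(b)}] If $\C$ is extendable and $F:\C\to\C_1$ is a surjective braided tensor functor, then $\C_1$ is extendable. In particular, if two extendable subcategories $\A,\B$ centralize each other, then $\A\vee\B$ is extendable.
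\item[\textnormal{(c)}] If $\C\subset\D$ with $\D$ nondegenerate, then $\C$ is extendable if and only if $C_\D(\C)$ is.
\item[\textnormal{(d)}] Let $\N$ be nondegenerate and let $\T\subset\C\boxtimes\N$ be a Tannakian subcategory meeting $\C'\boxtimes\Vect$ trivially. Then $\C$ is extendable if and only if $(\C\boxtimes\N)\dq\T$ is.
\end{itemize}
\end{lemma}

\begin{proof}
Recall that the local modules over a connected \'etale algebra $A$ in a nondegenerate $\D$ form a nondegenerate category $\D_A^0$ of dimension $\FP(\D)/\FP(A)^2$ \cite[Corollaries 3.30 and 3.32]{DMNO}.

(a) Use the Drinfeld center and the product of the extensions, respectively.

(b) We have $\C_1\simeq\C_A$ for a connected \'etale algebra $A\in\C'$ \cite[Lemma 3.5 and Proposition 3.22]{DMNO}. If $\D$ is a minimal extension of $\C$, then $\D_A^0$ contains $\C_A$ and has dimension $\FP(\C_A)\FP((\C')_A)$. This is at most $\FP(\C_1)\FP(\C_1')$, so $\D_A^0$ is minimal. For the last claim take $F=\otimes:\A\boxtimes\B\to\A\vee\B$.

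(c) Let $\B=C_\D(\C)$, so that $\B'=\B\cap\C=\C'$. By symmetry it suffices to assume that $\B$ has a minimal extension $\N$. Let $A=\bigoplus_{X\in\OO(\B)}X^*\boxtimes X$ be the canonical connected \'etale algebra in $\B\boxtimes\B^{\mathrm{rev}}$. Then $(\D\boxtimes\N^{\mathrm{rev}})_A^0$ has dimension $\FP(\C)\FP(\C')$. The category $\C\boxtimes\Vect$ centralizes $A$ and contains no nontrivial simple summand of $A$, so the free module functor embeds it in $(\D\boxtimes\N^{\mathrm{rev}})_A^0$.

(d) Let $\D=\mathcal{Z}(\C)$ and $\B=C_\D(\C)$. The nondegenerate category $(\D\boxtimes\N)\dq\T$ contains $\C_1=(\C\boxtimes\N)\dq\T$. By (\ref{dim}), the centralizer of $\C_1$ has dimension $\FP(\B)$. Since $\B\boxtimes\Vect$ centralizes $\C\boxtimes\N$ and meets $\T$ trivially, it embeds in this centralizer, and hence equals it. Now apply (c) twice.
\end{proof}

The following fact is known; it is stated in \cite[Section 1.1]{JR}. We include a proof.

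\begin{lemma}\label{pointed}
Every pointed braided fusion category $\C(M,q)$ is extendable.
\end{lemma}

\begin{proof}
Suppose $R\neq0$. We first find a prime $p$, a character $\chi$ of $M$ with $\chi|_R$ of order $p$, an element $m\in M$, and $\lambda\in\Cx$ such that
\[
\chi^p=b(m,-),\qquad \lambda^{2p}=\chi(m),\qquad \lambda^{p^2}=q(m).
\]
If $q|_R\neq1$, take $p=2$, $m=0$, $\lambda=1$, and $\chi$ from (\ref{chi}). Otherwise take any $\chi$ with $\chi|_R$ of prime order $p$. Then $m$ exists because $\chi^p$ is trivial on $R$, and $\chi(m)^p=q(m)^2$. For $p$ odd, take $\lambda^p=q(m)\chi(m)^{(1-p)/2}$. For $p=2$, add an element of $R$ to $m$ so that $\chi(m)=q(m)$, and take $\lambda^4=q(m)$.

The quadratic form $(x,k)\mapsto q(x)\chi(x)^k\lambda^{k^2}$ now descends to $M_1=(M\oplus\ZZ)/\langle(-m,p)\rangle$. This group contains $M$ with index $p$, and its radical is $R_1=R\cap\ker\chi$. Thus $|M_1||R_1|=|M||R|$, and we conclude by induction on $|R|$.
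\end{proof}

\subsection{The obstruction}\label{obs}

For a finite abelian group $M$, the group $\HH^4(K(M,2),\Cx)$ is the group of quadratic forms on $M$ \cite{EM}. So a form $q$ and a class $w\in\HH^2(Y,M)$ on a space $Y$ determine the \emph{Pontryagin square} $P_q(w)\in\HH^4(Y,\Cx)$. We use three standard properties \cite{EM,Wh}.
\begin{itemize}
\item[(P1)] $P_q(w+w')=P_q(w)P_q(w')\,b(w\cup w')$.
\item[(P2)] $P_q(a\otimes x)=q(x)^{a\cup a}$ for $a\in\HH^2(Y,\ZZ)$ and $x\in M$.
\item[(P3)] The cohomology suspension $\HH^4(K(M,2),\Cx)\to\HH^3(M,\Cx)$ sends $q$ to the class of the associator of $\C(M,q)$, up to inversion.
\end{itemize}

The braided autoequivalences of $\C(M,q)$, up to isomorphism, form the orthogonal group $O(M,q)$, and the tensor automorphisms of the identity functor form the dual group $\widehat M$. Hence a homomorphism $K\to O(M,q)$ lifts to a braided action if and only if a class in $\HH^3(K,\widehat M)$ vanishes, and the lifts then form a torsor over $\HH^2(K,\widehat M)$ \cite[Section 2]{GVR}. In particular, lifts of the trivial homomorphism are classes $w\in\HH^2(K,\widehat M)$.

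\begin{theorem}[{\cite[Theorem 7.12 and Section 8.7]{ENO2}, \cite[Theorem 1.1 and Section 4]{GVR}}]\label{O4}
Let a finite group $K$ act on a nondegenerate braided fusion category $\B$. Then $\B^K$ is extendable if and only if an obstruction $O_4\in\HH^4(K,\Cx)$ is trivial. If $\B=\C(M,q)$ and the action is the lift $w$ of the trivial homomorphism, then $O_4=P_q(w)^{\pm1}$, where $\widehat M$ is identified with $M$ through $b$.
\end{theorem}

\section{Quadratic twists of $\Rep(G)$}\label{twists}

\subsection{The categories $\C(G,Z,q)$}

Let $G$ be a finite group, $Z$ a central subgroup, and $q$ a quadratic form on $M=\widehat Z$. The \emph{degree} of an irreducible representation $V$ is the character $m_V\in M$ by which $Z$ acts. Define
\[
\C(G,Z,q)\subset\Rep(G)\boxtimes\C(M,q)
\]
to be the braided fusion subcategory with simple objects $V\boxtimes m_V$, which we denote simply by $V$. It has the fusion rules of $\Rep(G)$. This is a simple case of zesting \cite{zest}, and Drinfeld's counterexample has this form \cite[Section 4]{GVR}.

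The double braiding of $V$ and $W$ is the scalar $b(m_V,m_W)$. Therefore the symmetric center consists of the representations of $G/B$, where
\[
B:=\{x\in Z: r(x)=1\text{ for all }r\in R\}.
\]
It is pointed if and only if $[G,G]\subset B$, and Tannakian if and only if $q|_R=1$. Each $x\in B$ determines $x^\flat\in M/R=\widehat B$ by the rule $b(x^\flat,m)=m(x)$. Then
\[
\langle x,y\rangle:=b(x^\flat,y^\flat)=y^\flat(x)
\]
is a nondegenerate symmetric bicharacter on $B$.

\begin{lemma}\label{recognize}
Let $\C$ be a braided fusion category such that $\C_\ad$ is pointed and contained in $\C'$. Then $\C\simeq\C(G,Z,q)$ for a triple in which $G/Z$ is abelian and the grading by degree is the universal grading. Such a triple is unique up to isomorphism.
\end{lemma}

\begin{proof}
The category $\C$ is weakly integral, and $\C_\ad$ is generated by invertible objects which fix some simple object. These have trivial twist by (\ref{fix}), so $\C_\ad=\Rep(A)$ is Tannakian with $A$ abelian. The category $\C\dq\C_\ad$ is faithfully graded by the universal grading group $M$ and has trivial component $\Vect$. Hence it is some $\C(M,q)$.

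The group $A$ preserves the grading, so its action is a class $w\in\HH^2(A,Z)$ with $Z=\widehat M$. Let $G$ be the corresponding central extension. An equivariant object of degree $m$ is a projective representation of $A$ with cocycle $m\circ w$, that is, a representation of $G$ of degree $m$. This identifies $\C\simeq\C(M,q)^A$ with $\C(G,Z,q)$. Applied to a triple as in the statement, this construction returns the same triple, which proves uniqueness.
\end{proof}

\subsection{Homology of abelian groups}

Let $L_n$ be the lens space $L(n,1)$, whose fundamental class generates $\HH_3(\ZZ/n,\ZZ)$. The next lemma is familiar in the physics literature \cite{WL,Ta}, and $L_2\times S^1$ is used to detect anomalies in \cite{BB}.

\begin{lemma}\label{homology}
For a finite abelian group $K$, the group $\HH_4(K,\ZZ)$ is generated by the images of fundamental classes under maps $T^4\to BK$ and $L_n\times S^1\to BK$, $n\geq1$.
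\end{lemma}

\begin{proof}
Write $K=\prod_i\ZZ/n_i$ with $n_1\mid n_2\mid\cdots$. The standard cellular chain complex of $B(\ZZ/n_i)$ is the direct sum of $\ZZ$ in degree $0$ and two-term complexes $\ZZ\xrightarrow{n_i}\ZZ$. Let $P_i$ be the one in degrees $1,2$, with generators $x_i,y_i$ and $\partial y_i=n_ix_i$. Let $Q_i$ be the one in degrees $3,4$.

In the tensor product over all $i$, the only summands contributing to $\HH_4$ are
\[
P_i\otimes P_j\otimes P_k\otimes P_l,\qquad Q_i\otimes P_j,\qquad P_i\otimes P_j\otimes P_k,
\]
with distinct indices. The first two contribute the classes of $T^4$ and $L_{n_i}\times S^1$. In the third, with $i<j<k$, the chain $\alpha y_ix_jx_k+\beta x_iy_jx_k+\gamma x_ix_jy_k$ is a cycle exactly when $\alpha n_i-\beta n_j+\gamma n_k=0$. So the cycles are spanned by $((n_j/n_i)y_ix_j+x_iy_j)\times x_k$ and the same expression with $j$ and $k$ exchanged. Each is the product of a circle with a $3$-cycle on two factors.

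It remains to show that $\HH_3(\ZZ/n_i\times\ZZ/n_j,\ZZ)$ is generated by lens spaces. This group has order $n_i^2n_j$ by the K\"unneth formula, and its dual is $\HH^4(\ZZ/n_i\times\ZZ/n_j,\ZZ)$. Let $u_i,u_j$ be the standard generators of $\HH^2$, and consider the $n_i^2n_j$ classes
\[
\alpha u_i^2+\beta u_iu_j+\gamma u_j^2,\qquad 0\le\alpha,\beta<n_i,\quad 0\le\gamma<n_j.
\]
The restrictions to the two factors determine $\alpha$ and $\gamma$. The diagonal map from $\ZZ/n_j$ pulls $u_i,u_j$ back to $(n_j/n_i)u,u$, so the pullback along it then determines $\beta$. Hence these three pullbacks are jointly injective on $\HH^4$, and the claim follows by duality.
\end{proof}

\subsection{Tannakian symmetric centers}

Assume $[G,G]\subset B$ and consider the identities
\begin{gather}
\langle[g_1,g_2],[g_3,g_4]\rangle\,\langle[g_2,g_3],[g_1,g_4]\rangle\,\langle[g_3,g_1],[g_2,g_4]\rangle=1
\quad\text{for all }g_i\in G,\tag{T}\label{T}\\
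\langle g^n,[g,h]\rangle=\langle[g,h],[g,h]\rangle^{n(n-1)/2}
\quad\text{for all }g,h\in G\text{ and }n\geq1\text{ with }g^n\in B.\tag{L}\label{L}
\end{gather}

\begin{proposition}\label{tann}
If $[G,G]\subset B$ and $q|_R=1$, then $\C(G,Z,q)$ is extendable if and only if \eqref{T} and \eqref{L} hold.
\end{proposition}

\begin{proof}
The form $q$ descends to $M/R=\widehat B$, and $\C(G,Z,q)\simeq\C(G,B,q)$. This is the equivariantization of $\C(\widehat B,q)$ by $K=G/B$, acting through the class $w\in\HH^2(K,B)$ of $G$. Use $\flat$ to regard $q$ as a form on $B$, with bicharacter $\langle\,,\rangle$. We have $\HH^4(K,\Cx)=\mathrm{Hom}(\HH_4(K,\ZZ),\Cx)$. So by Theorem \ref{O4} and Lemma \ref{homology}, it suffices to evaluate $P_q(w)$ on $T^4$ and on $L_n\times S^1$.

A map $T^4\to BK$ is given by the images in $K$ of four elements $g_i\in G$. Up to sign, $w$ pulls back to $\sum_{i<j}t_it_j\otimes[g_i,g_j]$, where the $t_i$ form the standard basis of $\HH^1(T^4,\ZZ)$. Each summand has trivial Pontryagin square by (P2). By (P1), the value of $P_q(w)$ is the left side of \eqref{T}.

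A map $L_n\times S^1\to BK$ is given by the images of $g,h\in G$ with $g^n\in B$. Put $c=[g,h]$, so that $c^n=1$. Let $u\in\HH^2(L_n,\ZZ)$ and $t\in\HH^1(S^1,\ZZ)$ be the standard generators, and let $a\in\HH^1(L_n,B)=\mathrm{Hom}(\ZZ/n,B)$ send $1$ to $c$. Up to the signs of its two terms, the pullback of $w$ is $u\otimes g^n+a\times t$. The first term has trivial Pontryagin square, and the cross term in (P1) evaluates to $\langle g^n,c\rangle^{\pm1}$.

The classifying map of $a\times t$ factors through the suspension $L_n\wedge S^1$, where it is adjoint to $a:L_n\to K(B,1)$. By (P3), the value of $P_q(a\times t)$ is therefore, up to inversion, the value of the associator $\omega$ of $\C(B,q)$ on $a_*[L_n]$. This value is
\[
\prod_{j=0}^{n-1}\omega(c,c^j,c)=q(c)^{\pm n}.
\]
Indeed, if $s$ denotes the braiding scalars, the hexagon axiom gives $s(c,c^{j+1})=q(c)s(c,c^j)\omega(c,c^j,c)^{\mp1}$, and we multiply over $j$.

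Finally, $q(c)^{2n}=\langle c,c^n\rangle=1$ and $q(c)^{n^2}=q(c^n)=1$. Thus $q(c)^{\pm n}=q(c)^{n^2-n}=\langle c,c\rangle^{n(n-1)/2}$, and this is a sign. So $P_q(w)$ is trivial on $L_n\times S^1$ exactly when \eqref{L} holds for $g$, $h$ and $n$.
\end{proof}

\section{Generalized Tambara-Yamagami braided fusion categories}\label{gty}

A fusion category $\C$ is \emph{generalized Tambara-Yamagami} if it has a faithful $\ZZ/2$-grading with trivial component $\C_\pt$. Suppose $\C$ is also braided. Then all noninvertible simple objects have the same stabilizer $H=\OO(\C_\ad)$ and have dimension $\sqrt{|H|}$. Since $H$ centralizes $\C_\pt$, the twist restricts to a character $H\to\{\pm1\}$. By (\ref{fix}), an element $h\in H$ lies in $\C'$ if $\theta_h=1$, and has centralizer $\C_\pt$ if $\theta_h=-1$.

If $\C_\ad$ is Tannakian, we may therefore write $\C=\C(G,Z,q)$ as in Lemma \ref{recognize}. The degrees of invertible objects are the characters of $Z$ which are trivial on $[G,G]$, and they form a subgroup of index $2$. Also, the nonlinear irreducible representations have dimension $\sqrt{|G/Z|}$. Hence
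\begin{equation}\label{z}
[G,G]=\{1,z\}\text{ has order }2,\qquad Z=Z(G),
\end{equation}
and the commutator makes $G/Z$ a symplectic vector space over $\mathbb{F}_2$.

\subsection{Fermions}

The next lemma is due to Schopieray \cite{Irr}. We give a short proof.

\begin{lemma}\label{exp}
The group $H$ has exponent $2$.
\end{lemma}

\begin{proof}
Let $X$ be a noninvertible simple object and let $h\in H$ have order $k$. Suppose first that $\theta_h=1$, so that $h$ generates a Tannakian subcategory $\T=\Rep(\langle a\rangle)\subset\C'$. The category $\C\dq\T$ is $\ZZ/2$-graded. Its trivial component is pointed, and $a$ fixes the simple objects there. The image of $X$ has $k$ nonisomorphic simple summands, permuted cyclically by $a$. Let $Y$ be one of them, and write $a(Y)\cong g\otimes Y$ and $Y^*\cong g'\otimes Y$ with $g,g'$ in the trivial component. Then $g^{-1}\otimes Y^*\cong a(Y^*)\cong g\otimes Y^*$. Thus $a^2(Y)\cong g^2\otimes Y\cong Y$, and $k\le2$.

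If $\theta_h=-1$, apply this to $h\boxtimes f$ in the subcategory of $\C\boxtimes\I$ generated by the invertible objects and $X\boxtimes\sigma$.
\end{proof}

\begin{lemma}\label{ising}
Let $\C$ be a braided generalized Tambara-Yamagami category containing a fermion $\psi$ with centralizer $\C_\pt$. There is a braided $\ZZ/2$-graded extension $\widetilde\C$ of $\C_\pt$, possibly pointed, such that $\widetilde\C_\ad$ is Tannakian, the centralizer of $\psi$ in $\widetilde\C$ is $\C_\pt$, and $\widetilde\C$ is extendable if and only if $\C$ is.
\end{lemma}

\begin{proof}
If $\C_\ad$ is not Tannakian, then $H$ contains a fermion $\varphi$ by Lemma \ref{exp}. The object $\varphi\boxtimes f$ generates a Tannakian subcategory $\T\subset\C\boxtimes\I$. By Lemma \ref{ops}(d), $\C_1=(\C\boxtimes\I)\dq\T$ is extendable if and only if $\C$ is.

The simple objects centralizing $\T$ are the invertible ones and the objects $X\boxtimes\sigma$ with $X$ noninvertible. So $\C_1$ is $\ZZ/2$-graded, the functor $g\mapsto g\boxtimes\one$ identifies $\C_\pt$ with its trivial component, and $\psi$ has double braiding $-1$ with the other component. Since $\varphi\boxtimes f$ fixes $X\boxtimes\sigma$, the latter splits in $\C_1$ into two simple objects of dimension $\sqrt{|H|/2}$. Thus the adjoint subcategory of $\C_1$ has dimension $|H|/2$. Repeat until the adjoint subcategory is Tannakian.
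\end{proof}

\begin{lemma}\label{fermion}
A braided fusion category $\W$ is extendable if it contains a fermion $\psi$ whose centralizer is pointed and symmetric.
\end{lemma}

\begin{proof}
The category $\W$ is graded by $b(\psi,-)$. By Lemmas \ref{pointed} and \ref{ising}, we may assume that $\W$ is generalized Tambara-Yamagami, that $\W_\ad$ is Tannakian, and that the centralizer of $\psi$ is $\W_\pt$. Fix a noninvertible simple object $X$. For invertible $g$, the scalar $b(g,X)$ is a sign independent of $X$, because $\W_\pt$ is symmetric and contains $X\otimes X$. So $g$ or $\psi\otimes g$ lies in $\W'$. Thus $\W$ is generated by $\W'$, $X$ and $\psi$, and by Lemma \ref{ops}(a,b) we may assume it is generated by $X$ and $\psi$ alone.

Write $\W=\C(G,Z,q)$ as in (\ref{z}), and let $x,y$ be the degrees of $X,\psi$. The degrees of invertible objects form the group $\langle2x,y\rangle$. On this group $b$ is trivial, so $q$ is a character. It agrees with $b(-,x)$, since $q(2x)=b(2x,x)$ and $q(y)=-1=b(y,x)$. Now $\W'$ centralizes $\psi$, so it is pointed, and we conclude that $q|_R=1$.

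The character $b(y,-)$ of $M$ is evaluation at $z$, so $y$ represents $z^\flat$. Regarding $\psi$ as a character $G\to\{\pm1\}$, we get $\langle-,z\rangle=\psi|_B$. Hence $\langle z,z\rangle=\psi(z)=1$, which gives \eqref{T}. If $[g,h]=z$ and $g^n\in B$, then $n$ is even and $\langle g^n,z\rangle=\psi(g)^n=1$, which gives \eqref{L}. Apply Proposition \ref{tann}.
\end{proof}

\subsection{Super-Tannakian symmetric centers}

Let $\C=\C_0\oplus\C_1$ be any $\ZZ/2$-graded braided fusion category, and let $f$ be the fermion of $\sVec$. The \emph{sign twist} of $\C$ is
\[
\C^-:=(\C_0\boxtimes\one)\oplus(\C_1\boxtimes f)\subset\C\boxtimes\sVec.
\]
This is the same fusion category, with the braiding of two odd objects multiplied by $-1$. Double braidings are unchanged, and $(\C^-)^-\simeq\C$.

\begin{proposition}\label{sign}
If $\C'$ is pointed, then $\C$ is extendable if and only if $\C^-$ is.
\end{proposition}

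\begin{proof}
By symmetry we may assume that $\C$ has a minimal extension $\D$. The category $\N=\mathcal{Z}(\Vect_{\ZZ/2})$ is a minimal extension of $\sVec$. Let $\W$ be the centralizer of $\C^-$ in $\D\boxtimes\N$. It contains the fermion $\psi=\one\boxtimes f$. Since $\C^-$ and $\psi$ generate $\C\boxtimes\sVec$, the centralizer of $\psi$ in $\W$ is
\[
C_{\D\boxtimes\N}(\C\boxtimes\sVec)=\C'\boxtimes\sVec,
\]
which is pointed and symmetric. So $\W$ is extendable by Lemma \ref{fermion}, and $\C^-$ is extendable by Lemma \ref{ops}(c).
\end{proof}

\begin{theorem}\label{criterion}
Every braided fusion category $\C$ with $\C_\ad\subset\C'\subset\C_\pt$ has the form $\C(G,Z,q)$ with $[G,G]\subset B$. A category of this form has a minimal modular extension if and only if \eqref{T} and \eqref{L} hold.
\end{theorem}

\begin{proof}
The first claim follows from Lemma \ref{recognize}. For the second, extend $q|_R$ to $\chi:M\to\{\pm1\}$ by (\ref{chi}). Then $\C(G,Z,q\chi)$ is the sign twist of $\C(G,Z,q)$ for the grading given by $\chi$. The form $q\chi$ is trivial on $R$, and it gives the same $B$ and $\langle\,,\rangle$ as $q$. Apply Propositions \ref{sign} and \ref{tann}.
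\end{proof}

\subsection{Existence of minimal extensions}\label{delta}

Let $\C$ be a braided generalized Tambara-Yamagami category such that $\C_\ad$ is Tannakian and $\C'$ is pointed. Put $E=\OO(\C')$, so that $H\subset E$. In the notation of (\ref{z}) we have $z\in B$, and the degrees of invertible objects form the kernel of $b(z^\flat,-)$. Hence the set
\[
\mathcal{X}:=\OO(C_\C(\C_\pt))\setminus E
\]
consists of the simple objects whose degree lies in the coset $z^\flat\in M/R$. It is a single $E$-orbit, because $C_\C(\C_\pt)$ is a $\ZZ/2$-graded extension of $\C'$.

\begin{definition}
Let $X\in\mathcal{X}$. If $\dim(X)=1$, put $\delta(X)=X\otimes X$. If $\dim(X)=2$, then $X\otimes X$ is a sum of four invertible objects. The braiding $c_{X,X}$ acts by one scalar on three of them and by the opposite scalar on the fourth. Let $\delta(X)$ be the fourth.
\end{definition}

To justify the second case, note that $c_{X,X}$ is a multiple of the flip of the representation $X\otimes X$. So $\delta(X)=\Lambda^2X$ is the determinant of $X$. In both cases $\delta(X)\in E$, and $\delta(e\otimes X)=e^2\delta(X)$ for $e\in E$.

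\begin{proposition}\label{gtyprop}
Such a category $\C$ is extendable if and only if there is $X\in\mathcal{X}$ with $\dim(X)\le2$ such that every element of $H$ is an $N$th power in $E$, where $N$ is the order of $\delta(X)$.
\end{proposition}

\begin{proof}
We apply Theorem \ref{criterion}. The group $B$ acts on $X\in\mathcal{X}$ through $\langle-,z\rangle$. So the sign $\varepsilon=\langle z,z\rangle$ equals $1$ exactly when $\dim(X)=1$. The left side of \eqref{T} is $\varepsilon$ raised to the Pfaffian of the symplectic form on $g_1,\dots,g_4\in G/Z$. Hence \eqref{T} holds if and only if $\varepsilon=1$ or $|G/Z|=4$, that is, if and only if $\dim(X)\le2$. Assume this from now on.

Let $K=G/B$ and $K_0=Z/B$. Then $E=\widehat K$ and $H=\widehat{K/K_0}$. Write $\delta=\delta(X)$. For $g\notin Z$, the element $g^2$ acts on $X$ by $\varepsilon\delta(g)$. This is clear in dimension $1$. In dimension $2$ it follows from the Cayley-Hamilton theorem, since $g$ is conjugate to $zg$ and so has trace zero.

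Condition \eqref{L} is vacuous unless $[g,h]=z$. In that case $g\notin Z$, $n$ is even, and \eqref{L} says that $g^n$ acts on $X$ by $\varepsilon^{n/2}$. So for any choice of $X$, condition \eqref{L} is equivalent to
\begin{equation}\label{L2}
\delta(k)^{n/2}=1\quad\text{whenever }k\in K\setminus K_0\text{ and }k^n=1.
\end{equation}
By duality, $H\subset E^N$ if and only if $K[N]:=\{k\in K:k^N=1\}$ is contained in $K_0$.

Suppose $K[N]\subset K_0$, where $N$ is the order of $\delta$, and take $k,n$ as in (\ref{L2}). No odd power of $k$ lies in $K_0$, so the $2$-part of $n$ is larger than that of $N$. Then $\delta(k)^{n/2}$ has odd order and square $1$, so (\ref{L2}) holds.

Conversely, assume (\ref{L2}). Write $K=\prod_i\langle k_i\rangle$ with factors of prime power order, and let $e_i\in E$ be the dual generators. Changing $X$ multiplies $\delta$ by an arbitrary square, so we may assume $\delta=\prod_{i\in J}e_i$, where each $e_i$ with $i\in J$ has order a positive power of $2$. If $J$ is empty, then $N=1$ and we are done. Otherwise $N$ is the order of some $k_j$ with $j\in J$, and $\delta(k_j)^{N/2}=-1$. Thus $\delta^{N/2}$ is a nontrivial character of $K[N]$. The elements outside its kernel generate $K[N]$, and they lie in $K_0$ by (\ref{L2}). Hence $K[N]\subset K_0$.
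\end{proof}

\begin{corollary}\label{nontann}
A braided generalized Tambara-Yamagami category whose adjoint subcategory is not Tannakian is extendable.
\end{corollary}

\begin{proof}
By Lemma \ref{exp} there is a fermion $\psi\in H$, and its centralizer is $\C_\pt$. If the category $\widetilde\C$ of Lemma \ref{ising} is pointed, use Lemma \ref{pointed}. Otherwise its symmetric center is pointed, since it centralizes $\psi$, and Proposition \ref{gtyprop} applies with $X=\psi$ and $N=1$.
\end{proof}

\begin{note}
The Tambara-Yamagami category $\C$ generated by $\sigma_1\boxtimes\cdots\boxtimes\sigma_n$ in a product $\D$ of $n$ Ising categories has $\D$ as a minimal extension. It is asked in \cite[Section 4.2]{Sch} whether $\C$ can have a minimal extension which is not such a product. It does for every $n\ge3$.

Indeed, $\C'$ is Tannakian with basis $f_1f_2,f_2f_3,\dots,f_{n-1}f_n$. Let $\N=\mathcal{Z}(\Vect_{\ZZ/4})\boxtimes\mathcal{Z}(\Vect_{\ZZ/2})^{\boxtimes(n-3)}$, and let $e,m$ generate the first factor, with $\theta_{e^am^b}=i^{ab}$. Embed $\C'$ in $\N$ by sending the first two basis elements to $e^2$ and $m^2$, and the others to nontrivial objects of twist $1$ in the respective remaining factors. Let $\T\subset\D\boxtimes\N$ be the diagonal copy of $\C'$. Then $(\D\boxtimes\N)\dq\T$ contains $\C$ and has the dimension of $\D$. The image of $\sigma_1\boxtimes m$ in it is simple. It is not self-dual, because $\sigma_1\boxtimes m^{-1}$ lies in a different $\OO(\T)$-orbit. But every simple object of a product of Ising categories is self-dual.
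\end{note}

\section{Braided generalized near-group fusion categories}\label{gng}

A fusion category is \emph{generalized near-group} if it is not pointed and its invertible objects permute its noninvertible simple objects transitively. In a braided such category $\C$, the object $X\otimes X^*$ is the same for all noninvertible simple $X$. If $\C_\ad$ is pointed, then the product of any two noninvertible simple objects lies in $\C_\pt$, so $\C$ is generalized Tambara-Yamagami. We now treat the other case.

\begin{proposition}\label{nonnil}
A braided generalized near-group category $\C$ with $\C_\ad$ not pointed is extendable.
\end{proposition}

\begin{proof}
Put $\A=\C_\ad$. Then $\C=\C_\pt\vee\A$, and these subcategories centralize each other. By Lemmas \ref{ops}(b) and \ref{pointed}, it suffices to show that $\A$ is extendable. If $X$ and $g\otimes X$ lie in $\A$, so does $g$. Hence $\A$ is generalized near-group, and $\A_\ad=\A$. It follows that $\A_\pt\subset\A'$. So either $\A$ is symmetric and we are done, or $\A'=\A_\pt$, which we now assume.

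Suppose $\FP(\A)\notin\ZZ$. By \cite[Section 3]{Irr}, a braided generalized near-group category of irrational dimension which equals its adjoint subcategory has the fusion rules of the adjoint subcategory of $\mathfrak{sl}_2$ at level $3$ or $6$. Thus $\A$ has at most two invertible objects, and $\A'$ is $\Vect$, $\Rep(\ZZ/2)$, or $\sVec$. In the first two cases $\A$ is extendable by Theorem \ref{O4}, since $\HH^4(K,\Cx)=0$ for cyclic $K$. In the third it is extendable by the main theorem of \cite{JR}.

Suppose now $\FP(\A)\in\ZZ$. Then $\A=\A_\ad$ is integral \cite[Proposition 8.27]{ENO}. Let $\T=\Rep(K)$ be the maximal Tannakian subcategory of $\A'$, so that $K$ is abelian. The category $\B=\A\dq\T$ is integral, and $\B'$ is $\Vect$ or $\sVec$. The group $K\times\OO(\B')$ acts transitively on $\OO(\B)\setminus\OO(\B')$, so all objects $Y$ in this set have the same dimension $d$. By (\ref{fix}), a fermion in $\B'$ does not fix $Y$. If $d>1$, decomposing $Y\otimes Y^*$ would therefore give $d^2\equiv1\pmod d$, which is absurd.

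Hence $\B=\C(M,q)$ with $|R|\le2$, and $K$ is transitive on the nonzero elements of $V=M/R\neq0$. In particular $V$ is elementary abelian. The action of $K$ on $M$ is nontrivial, since otherwise $\A=\A_\ad$ would be faithfully $M$-graded. As $q$ separates the elements of each coset of $R$, this forces $|V|>2$.

The image $\overline K$ of $K$ in $\mathrm{Aut}(V)$ is abelian and irreducible, so it is cyclic by Schur's lemma. Let $k\in K$ map to a generator. Then $k-1$ is invertible on $V$ and vanishes on $R$. So $M_1=(k-1)M$ is a $K$-stable complement to $R$, and $q$ is nondegenerate on $M_1$. The central element $k$ acts trivially on group cohomology, while $k-1$ is invertible on $\widehat M_1$. Thus all cohomology of $K$ and of $\overline K$ with coefficients in $\widehat M_1$ vanishes. By Section \ref{obs}, the action of $K$ on $\C(M_1,q)$ is inflated from an action of $\overline K$.

Consequently $\A$ contains $\A_1=\C(M_1,q)^{\overline K}$, which is extendable by Theorem \ref{O4} because $\overline K$ is cyclic. Since $\A_1$ is not pointed, $\A=\A_1\vee\A'$, and Lemma \ref{ops}(a,b) finishes the proof.
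\end{proof}

\begin{theorem}\label{main}
A braided generalized near-group fusion category $\C$ has a minimal nondegenerate extension if and only if one of the following holds.
\begin{itemize}
\item[\textnormal{(a)}] $\C_\ad$ is not pointed, or is not Tannakian.
\item[\textnormal{(b)}] $\C'$ is not pointed.
\item[\textnormal{(c)}] $\C_\ad$ is pointed and Tannakian, $\C'$ is pointed, and there is a simple object $X\in C_\C(\C_\pt)$ such that $X\notin\C'$, $\dim(X)\le2$, and every simple object of $\C_\ad$ is the $N$th tensor power of a simple object of $\C'$. Here $N$ is the order of the invertible object $\delta(X)\subset X\otimes X$ of Section \ref{delta}.
\end{itemize}
\end{theorem}

\begin{proof}
In case (a), $\C$ is extendable by Proposition \ref{nonnil} and Corollary \ref{nontann}. In case (b), $\C=\C_\pt\vee\C'$ is extendable by Lemmas \ref{ops} and \ref{pointed}. If neither holds, then $\C$ is generalized Tambara-Yamagami, and by Proposition \ref{gtyprop} it is extendable exactly when (c) holds.
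\end{proof}

\begin{note}
Suppose $\C$ is near-group and both (a) and (b) fail. Then $\C_\ad=\C'=\C_\pt$ has exponent $2$, and $X$ is the noninvertible simple object. Condition (c) becomes $\dim(X)=2$ and $\delta(X)=\one$, which means $G=Q_8$. This leaves the two categories $\C(Q_8,Z(Q_8),q)$ with $q$ nondegenerate, and recovers the main theorem of \cite{Sch}, where they appear as $\mathcal{Z}(\Vect_{Q_8}^\gamma)_\ad$ and its reverse. In the table of nonsymmetric $\chi_2^0$ braidings in the arXiv version of \cite{Sch}, these are the two rows with $\tau=1/2$. The labels of the two pairs of rows there appear to be interchanged.
\end{note}

\begin{example}\label{family}
Fix $r,s\ge1$ and $k\ge0$. Let $G_0$ be the central extension of $(\ZZ/2^s)^{2r}$ by $\langle z\rangle\cong\ZZ/2$ with generators $a_i,b_i$ of order $2^s$, where $[a_i,b_i]=z$ and all other pairs of generators commute. Let $G=G_0\times\langle t\rangle$ with $t$ of order $2^{k+1}$, and let $B=\langle z,t^{2^k}\rangle$. Let $q$ be a hyperbolic form on $\widehat B\cong(\ZZ/2)^2$.

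Then $\C(G,B,q)$ is generalized Tambara-Yamagami, with noninvertible simple objects of dimension $2^r$ and all twists equal to $\pm1$. Conditions (a) and (b) fail. The set $\mathcal{X}$ consists of the linear characters with $X(t^{2^k})=-1$, so $N$ is a power of $2$ with least possible value $2^k$. The group $H$ is the $2$-torsion in the first factor of $E\cong(\ZZ/2^s)^{2r}\times\ZZ/2^k$. Hence, for every $r$, a minimal modular extension exists if and only if $k<s$.
\end{example}

\section{Extraspecial $p$-groups and finite fields}\label{pgroups}

Call a non-pointed fusion category $\C$ \emph{semi-extraspecial} if $\C_\ad=\C_\pt$ and each nontrivial component of its universal grading has exactly one simple object. This is a property of the fusion rules. It holds for $\Rep(G)$ when $G$ is extraspecial or, more generally, semi-extraspecial in the sense of \cite{Be}. For a finite field $F$, let $\mathrm{He}(F)$ be the group of upper unitriangular $3\times3$ matrices over $F$, and identify its center with $F$.

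\begin{theorem}\label{camina}
Let $\C$ be a semi-extraspecial braided fusion category with $\C'=\C_\pt$. Then $\C$ has a minimal modular extension if and only if $\C\simeq\C(G,Z(G),q)$, where $q$ is nondegenerate and either
\begin{itemize}
\item[\textnormal{(a)}] $G=Q_8$, or
\item[\textnormal{(b)}] $G=\mathrm{He}(F)$ with $|F|$ odd, and $\langle x,y\rangle=\lambda(xy)$ for a nontrivial additive character $\lambda$ of $F$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $\C=\C(G,Z,q)$ as in Lemma \ref{recognize}, and put $K=G/Z$. For each nontrivial $m\in\widehat Z$, the representation $\mathrm{Ind}_Z^Gm$ is a multiple of one irreducible representation, whose character therefore vanishes outside $Z$. An element $g\notin Z$ cannot act on it by a scalar, so $m$ is nontrivial on $[g,G]$. Hence
\begin{equation}\label{onto}
[g,-]:K\to Z\text{ is surjective for all }g\notin Z.
\end{equation}
In particular $Z=Z(G)$. Choosing $g$ of prime order $p$ in $K$ shows that $Z$ has exponent $p$. Then all $p$th powers are central, so $K$ has exponent $p$ too. Since $\C'=\C_\ad$, we have $B=Z$. We now apply Theorem \ref{criterion}.

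Suppose $p=2$. By (\ref{onto}), condition \eqref{L} with $n=2$ gives $\langle g^2,x\rangle=\langle x,x\rangle$ for all $x\in Z$ and $g\notin Z$. So all $g\notin Z$ have the same square $s$. If $g,h$ have distinct nontrivial images in $K$, then $[g,h]=g^2h^2(gh)^2=s$. By (\ref{onto}), $Z=\{1,s\}$ has order $2$, and the kernel of $[g,-]$ has order $2$. Thus $|G|=8$ and $G=Q_8$. Conversely, $Q_8$ gives extendable categories by Proposition \ref{gtyprop}.

Suppose $p$ is odd. The right side of \eqref{L} is then always $1$, so by (\ref{onto}) condition \eqref{L} says that $G$ has exponent $p$. Such a group is determined by its commutator map $K\times K\to Z$. For $\mathrm{He}(F)$ this map is the determinant on $F^2$. In case (b), the left side of \eqref{T} is therefore $\lambda$ applied to an alternating $F$-multilinear form in four vectors of $F^2$, and so it is trivial. Thus the categories in (b) are extendable.

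Conversely, assume \eqref{T} and \eqref{L}, and write $K$ and $Z$ additively as $\mathbb{F}_p$-vector spaces. If $g_1,g_2$ commute with $g_3\neq0$, then \eqref{T} and (\ref{onto}) give $[g_1,g_2]=0$. So the commutator vanishes on the centralizer of each nonzero element of $K$. Choose $u_0,v_0\in K$ with $e=[u_0,v_0]\neq0$, and let $U,V\subset K$ be their centralizers. Then $U\cap V=0$, and both have codimension $\dim Z$.

By (\ref{onto}), the Pfaffian of $\mu\circ[\,,]$ is nonzero for every nonzero $\mu\in\mathrm{Hom}(Z,\mathbb{F}_p)$. It is a form of degree $\frac12\dim K$ in $\mu$, so the Chevalley-Warning theorem gives $2\dim Z\le\dim K$; this is the bound of \cite{Be}. It follows that $K=U\oplus V$, and that $[-,v_0]:U\to Z$ and $[u_0,-]:V\to Z$ are isomorphisms.

Through these isomorphisms, the commutator $U\times V\to Z$ becomes a bilinear product on $Z$ with identity $e$. It has no zero divisors: if $u\neq0$ commutes with $v$, then $v$ commutes with $u_0$, so $v\in U\cap V=0$. Condition \eqref{T} for $(u,v,u',v')$ reads
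\begin{equation}\label{field}
\langle uv,u'v'\rangle=\langle u'v,uv'\rangle.
\end{equation}
Setting $u'=e$, and separately $v'=e$, shows that $\langle xy,w\rangle$ is symmetric in $x,y,w$. So the product is commutative and multiplication operators are self-adjoint. Then (\ref{field}) gives $u'(uv)=u(u'v)$, which together with commutativity is associativity. Hence $Z$ is a field $F$ and $G\cong\mathrm{He}(F)$. Moreover $\langle x,y\rangle=\lambda(xy)$ with $\lambda=\langle-,e\rangle$.
\end{proof}

The last step is close to Verardi's characterization of Heisenberg groups by abelian centralizers \cite{Ve}.

\begin{corollary}\label{extra}
Let $p$ be an odd prime and $n\ge1$. Up to braided equivalence, exactly six braided fusion categories have the fusion rules of an extraspecial group of order $p^{2n+1}$. They are the categories $\C(G,Z(G),q)$, where $G$ is one of the two such groups and $q$ is one of the three quadratic forms on $\ZZ/p$, up to isomorphism. Two are Tannakian. Each of the other four has a minimal modular extension if and only if $n=1$ and $G$ has exponent $p$.
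\end{corollary}

\begin{proof}
Let $\C$ have these fusion rules. Then $\C_\ad=\C_\pt$ is symmetric of odd dimension, hence Tannakian. Its simple objects fix every noninvertible simple object, so $\C_\ad\subset\C'$ by (\ref{fix}). By Lemma \ref{recognize}, $\C=\C(G,Z,q)$ for a unique triple, in which $|Z|=p$ and $G/Z\cong(\ZZ/p)^{2n}$. The proof of (\ref{onto}) shows that $Z=Z(G)$, so $G$ is extraspecial.

The group $G$ has standard generators $x_i,y_i,z$ with $[x_i,y_i]=z$, $y_i^p=1$ and $x_i^p\in\langle z\rangle$. For $k$ prime to $p$, the assignment $x_i\mapsto x_i^k$, $y_i\mapsto y_i$, $z\mapsto z^k$ is an automorphism. So every automorphism of $Z$ extends to $G$, and there are exactly six triples. If $q$ is trivial, $\C$ is Tannakian. Otherwise $q$ is nondegenerate, so $\C'=\C_\pt$ and Theorem \ref{camina} applies. Since $|Z|=p$, a minimal modular extension exists exactly when $G=\mathrm{He}(\mathbb{F}_p)$.
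\end{proof}

\end{document}
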